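\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\Inc}{\mathit{Inc}}

\title{First Order Theories of Lattices of Effectively Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the lattice of effectively open sets of any computable metric space either is a Boolean algebra, and so has a decidable theory, or interprets first order arithmetic. In the second case the theory is $m$-equivalent to first order arithmetic whenever the space is complete and locally compact. For the Baire space, for $\mathbb{R}^\omega$ and for every infinite dimensional computable Banach space, the theory is $m$-equivalent to the $\omega$-jump of Kleene's $O$. We also find the degree for the spaces of partial continuous functionals. Finally, we show that infinitely many intermediate degrees occur, that the degree is not a topological invariant, and that the natural upper bound is not always attained.
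\end{abstract}

\section{Introduction}

Once a first order theory is known to be undecidable, the next problem is to find its $m$-degree. For lattices of open sets, the study of such problems goes back to A.~Grzegorczyk \cite{gr}. The theory of the lattice of all open subsets of $\mathbb{R}^n$ is decidable for $n=1$ \cite{ra} and is equivalent to second order arithmetic for $n\geq2$ \cite{hjrt}.

The effective counterpart of this lattice is the lattice $\Sigma^0_1(X)$ of effectively open subsets of a space $X$. For $X=\omega$ it is the lattice of computably enumerable (c.e.) sets. L.~Harrington and A.~Nies \cite{hn} proved that its theory is $m$-equivalent to first order arithmetic $FO(\bN)$, where $\bN=(\omega;+,\times)$. Nies \cite{ni00} proved the same for the Cantor space. D.~Cenzer and Nies \cite{cn} showed that the lattice of $\Pi^0_1$ subclasses of a decidable $\Pi^0_1$ class in the Cantor space interprets arithmetic unless it is Boolean.

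The main theorem of O.~Kudinov and V.~Selivanov \cite{ks} states that $FO(\Sigma^0_1(\mathbb{R}^n))\equiv_mFO(\bN)$ for all $n\geq1$. Its proof depends on connected components. For general metric spaces they obtained undecidability, given a computable sequence of disjoint balls. For the Baire space $\cN$ they left the gap
\[
\emptyset'\leq_mFO(\Sigma^0_1(\cN))\leq_mO^{(\omega)},
\]
where $O$ is Kleene's $\Pi^1_1$-complete set. They also asked about $\mathbb{R}^\omega$ and about a method common to metric spaces and domains, and they conjectured that the spaces of partial continuous functionals have the degree of $FO(\bN)$. We know of no later progress on these questions.

In this paper we answer them. After the preliminaries, Section~\ref{s:arith} gives a single interpretation of arithmetic for a large class of spaces. In Section~\ref{s:main} we deduce the following for every computable metric space $X$ (Theorems~\ref{t:metric} and~\ref{t:baire}).
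\begin{itemize}
\item If $\Sigma^0_1(X)$ is Boolean, its theory is decidable. Otherwise $FO(\bN)\leq_mFO(\Sigma^0_1(X))$.
\item If $X$ is complete and locally compact and $\Sigma^0_1(X)$ is not Boolean, then $FO(\Sigma^0_1(X))\equiv_mFO(\bN)$.
\item If $X$ is complete and contains an effective copy of $\cN$, then $FO(\Sigma^0_1(X))\equiv_mO^{(\omega)}$.
\end{itemize}
The conjecture on functionals follows from Theorem~\ref{t:dom}. These results suggest that a computable Polish space admits only the three answers above, or at least that a non-Boolean lattice always has the degree of the $\omega$-jump of its inclusion problem. Section~\ref{s:limits} refutes both statements.

Our plan for the lower bound is that of Harrington and Nies \cite{hn,ni98}: define arithmetical ideals of an algebra of splittings, code a model of arithmetic by such ideals, and recognize the standard models by an induction axiom. The difficulty in a general space is that the inclusion relation need not be arithmetical, so the standard part of a coded model need not be arithmetical either. We overcome this by identifying open sets with equal closures. The quotient is always arithmetical, and we prove a version of Harrington's ideal definability lemma for it. To reach $O^{(\omega)}$ we return to the full lattice, attach $\Sigma^1_1$ sets to the coded models, and single out a complete one by a first order property.

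\section{Preliminaries}

For computability theory we follow \cite{ro,so}. The c.e.\ sets are $W_i$, the partial computable functions are $\varphi_i$, the Turing functionals are $\Phi_i$, and $K$ is the halting set. The theory of $(\bN,Z)$ is $m$-equivalent to $Z^{(\omega)}$. If $Y$ is arithmetical in $Z$, then $Y^{(\omega)}\leq_mZ^{(\omega)}$. For $k\geq1$, every $\Pi^0_{k+2}$ set has the form $\{x\mid\exists^\infty i\,P(x,i)\}$ with $P\in\Pi^0_k$.

We write $\Lambda$ for the empty string, $\sqsubseteq$ for the prefix relation, and $\xi[n]$ for the prefix of $\xi$ of length $n$. Trees are non-empty subsets of $\omega^{<\omega}$ closed under prefixes, and $[T]$ is the set of infinite paths of $T$. A \emph{$\Pi^0_1$ singleton} is the unique path of a computable tree. An \emph{arithmetical singleton} is the unique set with some arithmetical property.

Let $X$ be a space with a numbered base $\{\beta_i\}$. Its \emph{effectively open sets} are the sets $\pi_i=\bigcup_{n\in W_i}\beta_n$. They form the lattice $\Sigma^0_1(X)$, provided that (T1) below holds. A \emph{difference} is a set $U\setminus V$ with $U,V\in\Sigma^0_1(X)$. The \emph{inclusion problem} of $X$ is
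\[
\Inc(X)=\{\langle i,j\rangle\mid\pi_i\subseteq\pi_j\}.
\]
We call $X$ \emph{tame} if:
\begin{itemize}
\item[(T1)] the sets $\beta_i\cap\beta_j$ are uniformly effectively open;
\item[(T2)] the set $\{i\mid\beta_i\neq\emptyset\}$ is c.e.;
\item[(T3)] there are uniformly effectively open sets $\beta_i^*$ such that $\beta_i\cap\beta^*_i=\emptyset$ and $\beta_i\cup\beta_i^*$ is dense.
\end{itemize}
We call $X$ \emph{wide} if it has a computable sequence of pairwise disjoint non-empty effectively open sets.

A \emph{computable metric space} is a metric space $(X,d)$ with a dense sequence of \emph{special points} $\nu_i$ whose mutual distances are uniformly computable. It is a \emph{computable Polish space} if $d$ is complete. The usual base consists of the balls $B(\nu_i,q)$ with $q\in\mathbb{Q}^+$. By diagonalization there is a computable real $\theta>0$ different from all the numbers $d(\nu_i,\nu_j)/q$. We take the balls $B(\nu_i,\theta q)$ as the \emph{basic balls}. This changes the numbering of effectively open sets only by a computable translation.

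\begin{lem}\label{l:wide}
Every computable metric space $X$ is tame. It is wide iff $\Sigma^0_1(X)$ is not a Boolean algebra.
\end{lem}

\proof Conditions (T1) and (T2) are standard. For (T3) assign to $B(\nu_i,\theta q)$ the set $\{x\mid d(x,\nu_i)>\theta q\}$. The union of these two sets contains all special points.

Suppose that $U\in\Sigma^0_1(X)$ has no complement in $\Sigma^0_1(X)$, and that we have chosen closed basic balls $C_0,\dots,C_{n-1}\subseteq U$. Their union has an effectively open complement, so it differs from $U$. Hence we can effectively find a closed basic ball $C_n\subseteq U\setminus\bigcup_{l<n}C_l$. The corresponding open balls show that $X$ is wide.

Conversely, let $\{G_n\}$ show that $X$ is wide. If $\bigcup_{n\in K}G_n$ had an effectively open complement $V$, then $\omega\setminus K=\{n\mid G_n\cap V\neq\emptyset\}$ would be c.e. \qed

\medskip
Thus the ``strongly computable'' metric spaces of \cite{ks} are exactly those with a non-Boolean lattice. They include all computable metric spaces without isolated points.

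\section{Interpreting arithmetic}\label{s:arith}

Throughout this section $X$ is tame.

\subsection{Preliminary results}

Identify two open sets if they have the same closure, and write $\widetilde U$ for the class of $U$. The classes form a complete Boolean algebra, isomorphic to the algebra of regular open sets. The map $U\mapsto\widetilde U$ preserves finite meets and arbitrary joins. All Boolean operations below are computed in this algebra.

Let $\cL$ be the sublattice formed by the elements $w_i=\widetilde{\pi_i}$. Two effectively open sets have the same closure iff they are disjoint from the same effectively open sets. So $\cL$ is interpretable in $\Sigma^0_1(X)$ without parameters.

Elements of $\cL$ are given by their indices. Finite meets and joins of computable sequences are effective operations on $\cL$. A \emph{simple} element is a Boolean combination of the $\widetilde{\beta_i}$. By (T1) and (T3), simple elements belong to $\cL$, effectively. Each $u\in\cL$ is, effectively, the join of a computable sequence $0=u^0\leq u^1\leq\cdots$ of simple elements.

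By (T2) the relation $u\neq0$ is c.e. The relation $u\leq v$ is $\Pi^0_2$, since it says that each basic set meeting $u$ meets $v$. Hence a relation defined in $\cL$ by a given formula is arithmetical at an \emph{absolute} level, by which we mean a level independent of $X$ and of the parameters. We will also use the fact that, from an index of a $\Pi^0_2$ statement, one can compute a non-decreasing total function that is unbounded iff the statement is true.

For $a\in\cL$ let $\cB(a)=\{y\in\cL\mid y\leq a,\ a-y\in\cL\}$ be the Boolean algebra of \emph{splits} of $a$. A split of a split of $a$ is a split of $a$. If $y\in\cB(a)$ and $b\leq a$ is in $\cL$, then $y\wedge b\in\cB(b)$. All simple elements are in $\cB(1)$.

\begin{lem}\label{l:base}
Let $\{g_n\}$ be a computable sequence of pairwise disjoint elements of $\cL$, and let $E$ be c.e. Put
\[
g=\bigvee_ng_n,\qquad b=\bigvee_{n\in E}g_n,\qquad R=\{r\in\cB(g)\mid r\leq b\}.
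\]
For every computable sequence $\{x_m\}$ of splits of $b$ there is $c\in\cL$ such that the ideal of $\cB(b)$ generated by $R$ and the $x_m$ equals $\{y\in\cB(b)\mid\exists r\in R\ (y\leq c\vee r)\}$.
\end{lem}

\proof Note that $R$ is an ideal of $\cB(b)$. It contains $\bigvee_{n\in E'}g_n$ for each computable $E'\subseteq E$. For $n\in E$ let $s(n)$ be the stage at which $n$ enters $E$.

By the recursion theorem we may use an index of $c$ in defining $c$. Let $t_j$ be uniformly computable non-decreasing functions such that $t_j$ is unbounded iff $b\leq c\vee w_j$. Put
\[
c=\bigvee_{n\in E}\ \bigvee_m\Big(g_n\wedge x_m\wedge\bigwedge\{w_j\mid j<m,\ n<t_j(s(n))\}\Big).
\]

Fix $m$. Let $n_0$ bound all those $t_j$, $j<m$, that are bounded. Let $w$ be the meet of the $w_j$, $j<m$, for which $t_j$ is unbounded. Then $b\leq c\vee w$. For $n\in E$ with $n\geq n_0$ we have $g_n\wedge x_m\wedge w\leq c$, and hence $g_n\wedge x_m\leq c$. Thus $x_m\leq c\vee\bigvee\{g_n\mid n\in E,\ n<n_0\}$. This proves one inclusion.

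Conversely, let $y\in\cB(b)$ and $y\leq c\vee r$ with $r\in R$. Choose $j$ with $w_j=(b-y)\vee r$. Then $t_j$ is unbounded, so $E'=\{n\in E\mid t_j(s(n))\leq n\}$ is computable. Hence $r'=\bigvee_{n\in E'}g_n$ is in $R$. The definition of $c$ gives $c\leq x_0\vee\dots\vee x_j\vee w_j\vee r'$. Therefore $y\leq x_0\vee\dots\vee x_j\vee r\vee r'$. \qed

\medskip
Given $a\leq e$ in $\cL$, call an element of $\cL$ \emph{small} if it lies below some $r\vee f$, where
\[
r\in\cB(e),\quad r\leq a,\qquad f\in\cB(1),\quad f\leq e.
\]
The small elements form an ideal, which contains every simple element below $e$.

\begin{lem}\label{l:supply}
Let $a\leq e$, and let $\{(u_j,v_j)\}$ be a computable sequence of pairs in $\cL$. There is a computable sequence of pairwise disjoint elements $g_j\leq u_j\wedge a$ of $\cL$ such that $g_j\neq0$ whenever $u_j$ is a non-small split of $a$ and $v_j=a-u_j$.
\end{lem}

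\proof Replace $u_j$ by $a\wedge\bigvee_s(u_j^s-v_j^s)$ and $v_j$ by $a\wedge\bigvee_s(v_j^s-u_j^s)$. This makes each pair disjoint and below $a$, and it does not change a pair that already was so.

Let $t_j$ be uniformly computable and non-decreasing, and unbounded iff $a\leq u_j\vee v_j$. Divide $a$ into the disjoint parts
\[
f_j=\bigvee_s\big((a^{s+1}-a^s)\wedge e^{t_j(s)}\big),\qquad
r_j=\bigvee_s\big((a^{s+1}-a^s)-e^{t_j(s)}\big).
\]
If $t_j$ is bounded, then $f_j$ lies below some $e^t$ and is small. Suppose that $t_j$ is unbounded. Only the finitely many $s$ with $t_j(s)<t$ contribute to $r_j\wedge e^t$, so this is a simple element computable from $t$. Then $e-r_j=\bigvee_t(e^t-r_j)$ is in $\cL$, and $r_j$ is small.

Put $u_j'=u_j\wedge f_j$ and $v_j'=v_j\vee r_j$. These elements are disjoint. In both cases $a$ lies below the join of $u'_j$, $v'_j$ and a small element.

Set $h_0=a$. Given $h_j$, search for $s$ such that $(h_j\wedge u_j')^s\neq0$. Let $g_j$ be the simple element so found, and let $g_j=0$ if the search never ends. Put
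\[
h_{j+1}=(h_j\wedge v_j')\vee\big((h_j\wedge u_j')-g_j\big).
\]
Indices of $g_j$ and $h_{j+1}$ can be computed. Indeed, we enumerate $g_j$ and the second term of $h_{j+1}$ only after the search ends, and both are $0$ if it does not end.

Since $g_j\leq h_j$ and $h_{j+1}\leq h_j-g_j$, the $g_j$ are pairwise disjoint. Each $g_j$ is small, so by induction $a\leq h_j\vee n_j$ for some small $n_j$. If $v_j=a-u_j$, then $r_j$ is small and $u_j\leq(h_j\wedge u_j')\vee n_j\vee r_j$. If moreover $u_j$ is not small, then $h_j\wedge u_j'\neq0$, and so $g_j\neq0$. \qed

\subsection{Definability of ideals}

The next result is modelled on Harrington's ideal definability lemma for the c.e.\ sets \cite{hn,ni98}.

\begin{prop}\label{p:ideal}
For each $k$ there is a formula $\delta_k(y,\bar q)$, independent of $X$, with the following property. Let $a\leq e$, and let $I$ be an ideal of $\cB(a)$ that has a $\Sigma^0_k$ index set and contains all small splits of $a$. Then $I=\{y\in\cB(a)\mid\cL\models\delta_k(y,\bar q)\}$ for some $\bar q$.
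\end{prop}

\proof Let $\{(u_j,v_j)\}$ list all pairs from $\cL$, each infinitely often. Call $j$ \emph{good} if $u_j$ is a non-small split of $a$ and $v_j=a-u_j$. Call a non-empty string good if its first entry is good.

We first choose a set $T_1$ of good numbers such that, for $y\in\cB(a)$,
\begin{equation}\label{e:sep}
\begin{aligned}
y\in I&\ \Rightarrow\ y\wedge u_j=0\text{ for almost all }j\in T_1,\\
y\notin I&\ \Rightarrow\ u_j\leq y\text{ for infinitely many }j\in T_1.
\end{aligned}
\end{equation}
If $I=\cB(a)$, take $T_1=\emptyset$. Otherwise let $x_0\leq x_1\leq\cdots$ be cofinal in $I$, and let $\{y_n\}$ list each element of $\cB(a)\setminus I$ infinitely often. Let $T_1=\{j_0<j_1<\cdots\}$, where $j_n$ is good and $u_{j_n}=y_n-x_n$.

These choices can be made arithmetically, so that $T_1\in\Pi^0_{2D-1}$ for some $D\geq1$ depending only on $k$. Hence there are sets $T_l\subseteq\omega^l$, $2\leq l\leq D$, such that $T_D\in\Pi^0_1$ and
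\[
\sigma\in T_l\iff\exists^\infty i\ (\sigma i\in T_{l+1})\qquad(1\leq l<D).
\]

Apply Lemma~\ref{l:supply} to the pairs $(u_{\tau(0)},v_{\tau(0)})$, indexed by $\tau\in\omega^{D+1}$. We get pairwise disjoint elements $g_\tau\leq u_{\tau(0)}\wedge a$, which are non-zero for good $\tau$. For $|\sigma|\leq D$ put
\[
z_\sigma=\bigvee\{g_\tau\mid\sigma\sqsubseteq\tau,\ \tau(D)\in K\}.
\]
Put $g=\bigvee_\tau g_\tau$ and $b=z_\Lambda$, and define $R$ as in Lemma~\ref{l:base}. Each $z_\sigma$ is a split of $b$.

If $\sigma$ is good, then $z_\sigma\notin R$. Otherwise $g-z_\sigma\in\cL$. For any $\rho\sqsupseteq\sigma$ of length $D$, the set $\omega\setminus K=\{i\mid g_{\rho i}\wedge(g-z_\sigma)\neq0\}$ would then be c.e.

For $1\leq l\leq D$ let $H_l$ be the ideal of $\cB(b)$ generated by $R$ and the $z_\sigma$ with $|\sigma|=l$. Let $H$ be generated by $R$ and the $z_\sigma$ with $\sigma\in\omega^D\setminus T_D$. Lemma~\ref{l:base} defines these $D+1$ ideals with parameters. Writing $+$ for the join of ideals, define further ideals containing $R$:
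\begin{align*}
J_D&=\{y\in\cB(b)\mid\forall h\in H_D\ (y\wedge h\in H)\},\\
J_l&=\{y\in\cB(b)\mid\forall h\in H_l\ (y\wedge h\in H_{l+1}+J_{l+1})\}\qquad(1\leq l<D).
\end{align*}
We prove the following by downward induction on $l$, for $y\in\cB(b)$.
\begin{itemize}
\item[(a)] If $\sigma\in T_l$ is good, then $z_\sigma\notin J_l$.
\item[(b)] If $y\wedge z_\sigma=0$ for all $\sigma\in T_l$, then $y\in J_l$.
\item[(c)] If $z_\sigma\leq y$ for infinitely many good $\sigma\in T_l$, then $y\notin H_l+J_l$.
\item[(d)] If $y\wedge z_\sigma=0$ for almost all $\sigma\in T_l$, then $y\in H_l+J_l$.
\end{itemize}
For $l=D$, (a) and (b) hold because the $z_\sigma$ of one level are pairwise disjoint and the good ones are outside $R$.

At each level (a) implies (c). Indeed, an element of $H_l+J_l$ lies below the join of a member of $J_l$ and finitely many $z_\sigma$ of level $l$. Any other $z_\sigma$ of that level below it therefore belongs to $J_l$. Also (b) implies (d), by subtracting finitely many $z_\sigma$ from $y$.

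Let $l<D$. A good $\sigma\in T_l$ has infinitely many good successors in $T_{l+1}$, so (c) at level $l+1$ gives (a). For (b) it suffices to test the generators $h$ of $H_l$. Only $h=z_\sigma$ with $\sigma\notin T_l$ needs attention. Such an $h$ meets only finitely many $z_\rho$ with $\rho\in T_{l+1}$, so (d) at level $l+1$ applies.

Finally, $z_{j}\leq u_j$ for strings $j$ of length one. So \eqref{e:sep}, (c) and (d) give, for $y\in\cB(a)$,
\[
y\in I\iff y\wedge b\in H_1+J_1.
\]
The right side is expressed by a formula that depends only on $D$. \qed

\subsection{Standard models}

\begin{lem}\label{l:ultra}
Let $\{g_{m,i}\}$ be a computable family of pairwise disjoint non-zero simple elements. There are $a\leq e$ in $\cL$, pairwise disjoint splits $a_k$ of $a$, pairwise disjoint splits $e_m$ of $e$, an infinite set $M\subseteq\omega$, ultrafilters $\cU_m$ of $\cB(e)$, and ultrafilters $\cV_{m,k}$, $\cV_k$ of $\cB(a)$ such that:
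\begin{itemize}
\item[(a)] $e_m\in\cU_m$, and for each $n$ some member of $\cU_m$ lies below $\bigvee_{i\geq n}g_{m,i}$;
\item[(b)] $a_k\in\cV_{m,k}$, and $r\in\cU_m\Leftrightarrow r\wedge a\in\cV_{m,k}$ for $r\in\cB(e)$;
\item[(c)] $y\in\cV_k$ iff $y\in\cV_{m,k}$ for almost all $m\in M$;
\item[(d)] no $\cV_{m,k}$ or $\cV_k$ contains a small element.
\end{itemize}
All these objects are uniformly arithmetical at an absolute level.
\end{lem}

\proof Put
\begin{align*}
e&=\bigvee\{g_{m,i}\mid m\in\omega,\ \varphi_i(0){\downarrow}\},& e_m&=e\wedge\bigvee_ig_{m,i},\\
a_k&=\bigvee\{g_{m,i}\mid m\in\omega,\ \varphi_i(0){\downarrow},\ \varphi_i(1)=k\},& a&=\bigvee_ka_k.
\end{align*}
Fix $m$. Call $r\in\cB(e)$ \emph{thin} if $r\in\cB(1)$ or if $r\wedge e_m\wedge a_k=0$ for some $k$.

We claim that $e$ is not a finite join of thin elements. Suppose that $e=f\vee r_1\vee\dots\vee r_n$, where $f\in\cB(1)$ and $r_l\wedge e_m\wedge a_{k_l}=0$. By the recursion theorem there is $i$ with two properties. First, $\varphi_i(0){\downarrow}$ iff $g_{m,i}-f\neq0$. Second, $\varphi_i(1)=k_l$ for the first $l$, if any, for which a search discovers that $g_{m,i}\wedge r_l\neq0$.

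If $\varphi_i(0)$ diverged, then $g_{m,i}$ would be both below $f\leq e$ and disjoint from $e$. So it converges, $g_{m,i}\leq e_m$, and $g_{m,i}$ meets some $r_l$. For the $l$ discovered first we get $g_{m,i}\leq e_m\wedge a_{k_l}$. This contradicts the choice of $k_l$ and proves the claim.

Let $\cU_m$ be an ultrafilter of $\cB(e)$ with no thin member. Then (a) holds, because $e-e_m$ and the simple elements $e\wedge\bigvee_{i<n}g_{m,i}$ are thin. The elements $r\wedge a_k$ with $r\in\cU_m$ are non-zero splits of $a$ and form a filter base. Extend it to an ultrafilter $\cV_{m,k}$. This gives (b).

Let $r$ and $f$ be as in the definition of smallness. Then $r\vee f$ is the join of the thin elements $r\wedge a_0$, $r-a_0$ and $f$, so it is not in $\cU_m$. By (b), $\cV_{m,k}$ has no small member.

By diagonalization choose an infinite $M$ such that, for all $y$ and $k$, the truth value of $y\in\cV_{m,k}$ is constant for almost all $m\in M$. Then (c) defines ultrafilters $\cV_k$, and (d) holds for them too.

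The ultrafilters $\cU_m$ and $\cV_{m,k}$ can be built by deciding the splits one at a time, and $M$ by thinning out an infinite set once for each pair $(y,k)$. A fixed number of jumps suffices for all of this. \qed

\begin{thm}\label{t:arith}
There are a formula $\alpha(\bar p)$ and formulas that interpret a structure $\mathbb{M}_{\bar p}$ in $\cL$, all independent of the tame space $X$, such that $\mathbb{M}_{\bar p}\cong\bN$ whenever $\cL\models\alpha(\bar p)$. If $X$ is wide, then some $\bar p$ satisfies $\alpha$, and hence $FO(\bN)\leq_mFO(\Sigma^0_1(X))$.
\end{thm}

\proof We first describe the intended model. If $X$ is wide, a family $\{g_{m,i}\}$ as in Lemma~\ref{l:ultra} exists. In the notation of that lemma, and for $\lambda:M\to\omega$, define the ideals
\[
I=\{y\in\cB(a)\mid\forall k\ (y\notin\cV_k)\},\qquad
I_\lambda=\{y\in\cB(a)\mid\forall m\in M\ (y\notin\cV_{m,\lambda(m)})\}.
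\]
Since $a_k\in\cV_k$ and the $a_k$ are disjoint, the atoms of $\cB(a)/I$ are exactly the classes of the $a_k$. A split $y$ represents the $k$-th atom iff it belongs to $\cV_k$ and to no other $\cV_{k'}$.

Similarly, for $r\in\cB(e)$, the split $r\wedge a$ is an atom modulo $I_\lambda$ iff $r\in\cU_m$ for exactly one $m\in M$. In that case, for every $\mu:M\to\omega$ and $y\in\cB(a)$,
\begin{equation}\label{e:col}
r\wedge y\notin I_\mu\iff y\in\cV_{m,\mu(m)}.
\end{equation}

Let $P\subseteq\omega^3$ be the graph of $+$ or of $\times$. Choose an $M$-computable map $(\lambda_1,\lambda_2,\lambda_3):M\to P$ that takes every value in $P$ infinitely often. We claim that $(k_1,k_2,k_3)\in P$ iff the following holds.
\begin{quote}
$(*)$ For all representatives $y_1,y_2,y_3$ of the atoms $k_1,k_2,k_3$ there is $r\in\cB(e)$ such that $r\wedge a$ is an atom modulo $I_{\lambda_1}$ and $r\wedge y_l\notin I_{\lambda_l}$ for $l=1,2,3$.
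\end{quote}
If the triple is in $P$, take $r=e_m$ for a sufficiently large $m\in M$ mapped to it, and use Lemma~\ref{l:ultra}(c). Conversely, apply $(*)$ to $y_l=a_{k_l}$. By \eqref{e:col} there is $m\in M$ with $\lambda_l(m)=k_l$ for all $l$.

Thus $a$, $e$ and seven ideals determine a copy of $\bN$. These ideals contain the small splits and are $\Sigma^0_{n_0}$ for an absolute $n_0$. So they are defined by $\delta_{n_0}$ with parameters.

Now let $\bar p$ be an arbitrary tuple consisting of elements $a,e$ and seven parameter lists for $\delta_{n_0}$. Let $\mathbb{M}_{\bar p}$ consist of the atoms modulo the first ideal $I$, with two ternary relations defined by $(*)$ from the other six. Let $\alpha_0(\bar p)$ say that:
\begin{itemize}
\item $a\leq e$, and the seven lists define ideals of $\cB(a)$;
\item $I$ contains all small splits of $a$;
\item $\mathbb{M}_{\bar p}$ is the non-negative part of a discretely ordered commutative ring.
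\end{itemize}
If $\alpha_0(\bar p)$ holds, consider the ideal $I^{st}$ generated by $I$ and the representatives of the standard numbers of $\mathbb{M}_{\bar p}$. It contains no representative of a non-standard number, because distinct atoms are disjoint. It is $\Sigma^0_{n_1}$ for an absolute $n_1$. By Proposition~\ref{p:ideal} it is defined by $\delta_{n_1}$.

Let $\alpha(\bar p)$ add to $\alpha_0(\bar p)$ the following induction axiom: if an ideal $I'\supseteq I$ is defined by $\delta_{n_1}$, and the set of numbers represented in $I'$ contains $0$ and is closed under successor, then this set contains all numbers. Taking $I'=I^{st}$, we see that $\alpha(\bar p)$ implies $\mathbb{M}_{\bar p}\cong\bN$. The intended parameters satisfy $\alpha$.

For wide $X$, a sentence $\psi$ is therefore true in $\bN$ iff $\cL$ satisfies $\exists\bar p\,(\alpha(\bar p)\wedge\text{``}\mathbb{M}_{\bar p}\models\psi\text{''})$. \qed

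\section{The lattices of effectively open sets}\label{s:main}

\subsection{Upper bounds}

\begin{prop}\label{p:upper}
For every tame $X$ we have $FO(\Sigma^0_1(X))\leq_m\Inc(X)^{(\omega)}$. If $X$ is a computable Polish space, then $\Inc(X)$ is $\Pi^1_1$. If $X$ is also locally compact, then $\Inc(X)$ is arithmetical.
\end{prop}

\proof For the first claim, replace quantifiers over sets by quantifiers over indices. For the second, represent points by rapidly converging Cauchy sequences of special points.

Let $X$ be complete and locally compact. A basic ball $B$ has compact closure iff its special points form a totally bounded set, which is an arithmetical condition. For such $B$, the inclusion $Cl(B)\subseteq\pi_j$ is also arithmetical. It holds iff there are $\varepsilon\in\mathbb{Q}^+$ and finitely many balls $B(x_l,r_l)$ listed by $W_j$ such that the balls $B(x_l,r_l-\varepsilon)$ cover the special points of $B$. Finally, $\pi_i\subseteq\pi_j$ iff $Cl(B)\subseteq\pi_i$ implies $Cl(B)\subseteq\pi_j$ for all such $B$. \qed

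\subsection{Effectively open sets in metric spaces}

\begin{thm}\label{t:metric}
Let $X$ be a computable metric space.
\begin{enumerate}
\item If $\Sigma^0_1(X)$ is Boolean, its theory is decidable. Otherwise $FO(\bN)\leq_mFO(\Sigma^0_1(X))$, by a reduction that does not depend on $X$.
\item If $X$ is complete and locally compact and $\Sigma^0_1(X)$ is not Boolean, then $FO(\Sigma^0_1(X))\equiv_mFO(\bN)$.
\end{enumerate}
\end{thm}

\proof The theory of every Boolean algebra is decidable \cite{ta}. The rest follows from Lemma~\ref{l:wide}, Theorem~\ref{t:arith} and Proposition~\ref{p:upper}. \qed

\medskip
For stronger lower bounds we attach non-arithmetical sets to the models $\mathbb{M}_{\bar p}$. A \emph{row} in $X$ is a computable sequence $\{c_m\}$ of non-isolated points, together with a computable sequence of radii $\rho_m>0$ such that the balls $B(c_m,\rho_m)$ are pairwise disjoint.

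\begin{lem}\label{l:mark}
Let $X$ be a computable Polish space. There is a formula that defines in $\Sigma^0_1(X)$, for each $\bar p$ satisfying $\alpha$ and each difference $F$, a subset $S(\bar p,F)$ of $\mathbb{M}_{\bar p}\cong\bN$, and there is an absolute constant $n_2$, such that the following hold.
\begin{enumerate}
\item Every set $S(\bar p,F)$ is $\Sigma^1_1$.
\item For every row $\{c_m\}$ there are $\bar p$ satisfying $\alpha$, a set $M$ and a map $\lambda:M\to\omega$, both computable in $\emptyset^{(n_2)}$, with this property: if $S\subseteq\omega$ and a difference $F$ satisfy
\[
c_m\in Cl(F)\iff\lambda(m)\in S\qquad\text{for all }m\in M,
\]
then $S(\bar p,F)=S$.
\end{enumerate}
\end{lem}

\proof Let $J$ be the first of the three ideals that code addition in $\mathbb{M}_{\bar p}$. Call $r\in\cB(e)$ a \emph{column} if $r\wedge a$ is an atom modulo $J$. Call a column $r$ \emph{marked} if $U\cap F\neq\emptyset$ for all $U,V\in\Sigma^0_1(X)$ such that
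\[
U\cup V=X\quad\text{and}\quad\exists r'\in\cB(e)\ \big(r'\wedge r\wedge a\notin J\ \text{and}\ r'\wedge\widetilde V=0\big).
\]
Put $k\in S(\bar p,F)$ iff for each representative $y$ of $k$ there is a marked column $r$ with $r\wedge y\notin J$. This is first order in $\bar p$ and the two sets whose difference is $F$.

(1) The conditions $U\cup V\neq X$ and $U\cap F\neq\emptyset$ are $\Sigma^1_1$ and occur positively. Everything else in the definition, including the relation ``$y$ represents $k$'', is arithmetical. All quantifiers range over indices, so the set is $\Sigma^1_1$.

(2) For each $m$ find special points $x_i$ whose distances $d_i=d(x_i,c_m)$ satisfy $d_0<\rho_m/2$ and $0<d_{i+1}<d_i/4$. Let $g_{m,i}$ be the class of a basic ball with center $x_i$ and radius less than $d_i/2$. All these balls are pairwise disjoint, and for fixed $m$ they converge to $c_m$.

Let $\bar p$ and $M$ come from the intended model for this family, and let $\lambda$ be the map $\lambda_1$ for addition. Then $J=I_\lambda$, and $\lambda$ takes every value infinitely often. By Lemma~\ref{l:ultra}(a), for every neighborhood $G$ of $c_m$ some member of $\cU_m$ lies below $\widetilde G$.

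A column $r$ lies in $\cU_m$ for a unique $m\in M$, and then $r'\wedge r\wedge a\notin J$ means $r'\in\cU_m$. We claim that $r$ is marked iff $c_m\in Cl(F)$. If $\widetilde V$ is disjoint from a member of $\cU_m$, then $c_m\notin V$, so $U\cup V=X$ implies $c_m\in U$. Hence $c_m\in Cl(F)$ implies that $r$ is marked. If instead $B(c_m,\varepsilon)\cap F=\emptyset$ with $\varepsilon$ rational, then $U=B(c_m,\varepsilon)$ and $V=\{x\mid d(x,c_m)>\varepsilon/2\}$ show that $r$ is not marked.

Let $k\in S$ and let $y$ represent $k$. For large $m\in M$ with $\lambda(m)=k$, the column $e_m$ is marked and $e_m\wedge y\notin J$. Now let $k\notin S$ and take $y=a_k$. By \eqref{e:col}, a column $r$ with $r\wedge y\notin J$ lies in some $\cU_m$ with $\lambda(m)=k$, so it is not marked. \qed

\medskip
Call the sets $S(\bar p,F)$ \emph{coded}. We use them through the following observation.
\begin{quote}
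$(\dagger)$ If $S$ is the only coded set with a certain arithmetical property $\Theta$, then $S^{(\omega)}\leq_mFO(\Sigma^0_1(X))$.
\end{quote}
Indeed, $(\bN,S)\models\psi$ iff there are $\bar p$ satisfying $\alpha$ and $F$ such that $(\mathbb{M}_{\bar p},S(\bar p,F))\models\Theta\wedge\psi$.

\subsection{Effectively open sets in the Baire space}

No $\Pi^1_1$-complete set is an arithmetical singleton. However, one can be singled out among the $\Pi^1_1$ sets. The idea is akin to H.~Friedman's proof that the disjunction property implies the numerical existence property \cite{fr}.

\begin{lem}\label{l:O}
There are a $\Pi^1_1$-complete set $Z$ and an arithmetical property that holds for $Z$ and for no other $\Pi^1_1$ set.
\end{lem}

\proof Let $\{T_i\}$ be an effective list of the primitive recursive trees. Let $Z$ consist of the pairs $\langle i,\sigma\rangle$ such that no path of $T_i$ extends $\sigma$. Call a set $Y$ \emph{inductive} if it contains $\langle i,\sigma\rangle$ whenever $\sigma\notin T_i$ or $\forall j\,(\langle i,\sigma j\rangle\in Y)$. Then $Z$ is $\Pi^1_1$-complete and is the least inductive set.

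We use two classical facts \cite{mo}. First, there are disjoint $\Pi^1_1$ sets $A_0,A_1$ that no $\Delta^1_1$ set separates. Second, there is an ordinal rank $|n|$ on $Z$, extended by $|n|=\infty$ for $n\notin Z$, such that the relations ``$n\in Z$ and $|n|\leq|n'|$'' and ``$|n|<|n'|$'' are $\Pi^1_1$.

Let $f$ be an $m$-reduction of $A_0$ to $Z$. By completeness there are computable $p,q$ with
\begin{align*}
p(n,x)\in Z&\iff f(x)\in Z\text{ and }|f(x)|\leq|n|,\\
q(n,x)\in Z&\iff|n|<|f(x)|\text{ or }x\in A_1.
\end{align*}
The required property of $Y$ is this: $Y$ is inductive, and for all $n\in Y$ and all $x$, exactly one of $p(n,x)$ and $q(n,x)$ is in $Y$. It holds for $Z$, since $x\in A_1$ implies $|f(x)|=\infty$.

Suppose that a $\Pi^1_1$ set $Y\neq Z$ has the property. Then $Z\subseteq Y$, so there is $n\in Y\setminus Z$. The sets $\{x\mid p(n,x)\in Y\}$ and $\{x\mid q(n,x)\in Y\}$ are complementary and $\Pi^1_1$. Since $|n|=\infty$, they contain $A_0$ and $A_1$ respectively, a contradiction. \qed

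\medskip
An \emph{effective copy of $\cN$} in $X$ is a computable injection $h:\cN\to X$ whose range is a difference, and for which there are uniformly effectively open sets $G_\sigma$ with $h^{-1}(G_\sigma)=\sigma\cN$. Such an $h$ is a homeomorphic embedding and maps differences to differences.

\begin{thm}\label{t:baire}
If a computable Polish space $X$ contains an effective copy of $\cN$, then $FO(\Sigma^0_1(X))\equiv_mO^{(\omega)}$.
\end{thm}

\proof The upper bound is given by Proposition~\ref{p:upper}. For the lower bound put $c_m=h(m0^\omega)$, and compute $\rho_m>0$ with $B(c_m,2\rho_m)\subseteq G_m$. For $m\neq m'$ we have $c_{m'}\notin G_m$, so $d(c_m,c_{m'})\geq2\max(\rho_m,\rho_{m'})$. Thus we have a row.

Take $\bar p$, $M$ and $\lambda$ from Lemma~\ref{l:mark}(2). Let $S=\omega\setminus Z$, with $Z$ from Lemma~\ref{l:O}. The set $S'=\{m\in M\mid\lambda(m)\in S\}$ is $\Sigma^1_1$. So there are uniformly computable trees $T'_m$ such that $[T'_m]\neq\emptyset$ iff $m\in S'$. The set
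\[
F=h\big[\{m0^n1\xi\mid m,n\in\omega,\ \xi\in[T'_m]\}\big]
\]
is a difference, and $c_m\in Cl(F)$ iff $m\in S'$. Hence $S$ is coded.

All coded sets are $\Sigma^1_1$, so $S$ is the only coded set whose complement has the property of Lemma~\ref{l:O}. By $(\dagger)$, $O^{(\omega)}\equiv_mS^{(\omega)}\leq_mFO(\Sigma^0_1(X))$. \qed

\begin{cor}
The theory $FO(\Sigma^0_1(X))$ is $m$-equivalent to $O^{(\omega)}$ for $X=\cN$ and for $X=\mathbb{R}^\omega$. For a non-zero computable Banach space it is $m$-equivalent to $FO(\bN)$ if the dimension is finite, and to $O^{(\omega)}$ otherwise.
\end{cor}

\proof The inclusion of $\omega^\omega$ in $\mathbb{R}^\omega$ is an effective copy. The finite dimensional case follows from Theorem~\ref{t:metric}.

In infinite dimension, Riesz's lemma shows that a ball of radius $r$ is not covered by finitely many closed balls of radius $r/2$. We use this to build basic balls $B_\sigma$, with corresponding closed balls $C_\sigma$, starting from any $B_\Lambda$.

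Given $B_\sigma$, let $\delta$ be half its radius. Successively find special points $x_i\in B_\sigma$ at distance greater than $\delta$ from each of $\nu_0,\dots,\nu_i,x_0,\dots,x_{i-1}$. Let $B_{\sigma i}$ have center $x_i$ and radius less than $\delta/3$, with $C_{\sigma i}\subseteq B_\sigma$. The $C_{\sigma i}$ are pairwise disjoint. Their union $C_\sigma^+$ has the uniformly effectively open complement
\[
\bigcup_j\Big(B(\nu_j,\delta/2)\setminus\bigcup_{i<j}C_{\sigma i}\Big).
\]
Let $h(\xi)$ be the unique point of $\bigcap_nC_{\xi[n]}$. Then $h$ is computable, $h^{-1}(B_\sigma)=\sigma\cN$, and the range of $h$ is $B_\Lambda\setminus\bigcup_\sigma(B_\sigma\setminus C_\sigma^+)$. So $h$ is an effective copy. \qed

\subsection{Effectively open sets in domains}

As in \cite{ks}, a \emph{computable $\varphi$-space} is a $T_0$-space with a numbered base of cones ${\uparrow}c$ over its finitary elements $c$, on which the specialization order is c.e. Two finitary elements are \emph{compatible} if their cones meet.

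\begin{thm}\label{t:dom}
Let $X$ be a computable $\varphi$-space in which compatibility is computable and which has a computable sequence of pairwise incompatible finitary elements. Then $FO(\Sigma^0_1(X))\equiv_mFO(\bN)$. In particular, this holds for every space of partial continuous functionals of finite type over $\omega$.
\end{thm}

\proof Conditions (T1) and (T2) are clear. For (T3), assign to ${\uparrow}c$ the union of the cones over the elements incompatible with $c$. The space is wide by assumption. Inclusion of open sets can be tested on finitary elements, so $\Inc(X)$ is $\Pi^0_2$. Now apply Theorem~\ref{t:arith} and Proposition~\ref{p:upper}.

The spaces of functionals are computable $\varphi$-spaces with computable compatibility \cite[Section~2]{ks}. Their hereditarily constant functionals with values $0,1,2,\dots$ are finitary and pairwise incompatible. \qed

\section{Other degrees}\label{s:limits}

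\subsection{Dependence on the presentation}

The word ``effective'' cannot be removed from Theorem~\ref{t:baire}.

\begin{prop}
There is a computable Polish space $X$ homeomorphic to $\cN$ such that $FO(\Sigma^0_1(X))\equiv_mFO(\bN)$.
\end{prop}

\proof We enumerate a tree $T$, starting from $2^{<\omega}$, and we list its nodes as $\sigma_0,\sigma_1,\dots$ so that $\sigma_n$ is present at stage $n$. Let $\{E_j\}$ be the standard list of the c.e.\ sets of strings closed under extension. We enumerate each string into $E_j$ together with all its extensions.

At stage $n$ place a marker $\tau_n$ on $\sigma_n0^n$. At later stages, if for some $j\leq n$ we see an extension of $\tau_n$ in $T\cap E_j$ while $\tau_n$ is not yet in $E_j$, move $\tau_n$ to that extension. Each marker moves finitely often. At every stage $s$ and for every $n\leq s$, add to $T$ the successor of $\tau_n$ with last entry $s+2$, together with all its binary extensions.

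Let $X=[T]$, with the special points $\sigma0^\omega$ for $\sigma\in T$. Since $|\tau_n|\geq n$, the infinitely branching nodes of $T$ are exactly the final positions of the markers. Every node has such an extension, so compact subsets of $X$ have empty interior. By the Alexandrov--Urysohn theorem \cite[7.7]{ke}, $X$ is homeomorphic to $\cN$.

By Theorem~\ref{t:metric} and Proposition~\ref{p:upper}, it remains to show that $\Inc(X)$ is arithmetical. For this it suffices to decide arithmetically whether $Q=\{\rho\in T\setminus E_j\mid\sigma\sqsubseteq\rho\}$ has an infinite path. If some node of $Q$ has no extension in $T\cap E_j$, it does. Otherwise $Q$ contains no final $\tau_n$ with $n\geq j$, so it has only finitely many infinitely branching nodes. By K\"onig's lemma, $Q$ then has a path iff it is infinite and finitely branching above one of its nodes. \qed

\medskip
Let $\gamma$ be a $\Pi^0_1$ singleton. Choose a computable tree $T$ with $[T]=\{\gamma\}$, and add to it all immediate successors of its nodes. This creates no new paths. Writing $\sigma^+$ for the result of adding $1$ to every entry of $\sigma$, put
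\[
Y_\gamma=\{\sigma^+0^\omega\mid\sigma\in T\}\cup\{\gamma^+\}.
\]
This is a closed subset of $\cN$. The points $\sigma^+0^\omega$ are isolated and dense in it, and they make it a computable Polish space. It consists of $\gamma^+$ and a sequence of infinite discrete clopen sets converging to $\gamma^+$. So its homeomorphism type does not depend on $\gamma$.

\begin{thm}\label{t:inter}
For every arithmetical singleton $Z$ there is a countable computable Polish space $X$ with $FO(\Sigma^0_1(X))\equiv_mZ^{(\omega)}$. These spaces can all be chosen homeomorphic. In particular, the degree of $\emptyset^{(\kappa+\omega)}$ occurs for each computable ordinal $\kappa$.
\end{thm}

\proof The set $Z\oplus\emptyset^{(n_2)}$ is an arithmetical singleton. Adjoining least Skolem functions for its definition gives a $\Pi^0_1$ singleton $\gamma$ that computes it and is arithmetical in $Z$ (see \cite{si}). Put
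\[
X=\{m0^\omega\mid m\in\omega\}\cup\{m0^n1y\mid m,n\in\omega,\ y\in Y_\gamma\}.
\]
The points of $X$ form a $\gamma$-computable sequence, so $\Inc(X)$ is arithmetical in $Z$. This gives the upper bound.

Apply Lemma~\ref{l:mark}(2) to the row $c_m=m0^\omega$. The set $S'=\{m\in M\mid\lambda(m)\in Z\}$ equals $\Phi^\gamma$ for some functional $\Phi$. The set $F=\{m0^n1\gamma^+\mid m\in S',\ n\in\omega\}$ is a difference in $X$. Indeed, it is obtained from the union of the cylinders over the strings $m0^n1$ by removing the cylinders over all $m0^n1\sigma^+0$, and those over $m0^n1\sigma^+$ with $\Phi^\sigma(m)=0$. Since $c_m\in Cl(F)$ iff $m\in S'$, the set $Z$ is coded. Now $(\dagger)$ gives the lower bound.

The last claim holds because each $\emptyset^{(\kappa)}$ is an arithmetical singleton. \qed

\subsection{The upper bound is not always attained}

All exact degrees found so far for non-Boolean lattices equal that of $\Inc(X)^{(\omega)}$. We now show that this fails in general.

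The next lemma combines Harrington's construction of arithmetically low singletons \cite{hg,si} with the strategy of the Sacks splitting theorem \cite{so}. For related results on $\omega$-REA sets see M.~Simpson \cite{sm}. We include a proof to have the exact form we need.

\begin{lem}\label{l:split}
There are $\Pi^0_1$ singletons $\gamma_0,\gamma_1$ with $\gamma_i^{(\omega)}\leq_T\emptyset^{(\omega)}\leq_T\gamma_0\oplus\gamma_1$ for $i=0,1$.
\end{lem}

\proof Let $A$ be an oracle and let $S_0,S_1$ be $A'$-computable trees. We construct $A$-computable trees $T_0,T_1$ and $A'$-computable maps $\Gamma_i:S_i\to T_i$. The string $\Gamma_i(\Lambda)$ will be non-empty, and the strings $\Gamma_i(\sigma k)$ will be pairwise incomparable proper extensions of $\Gamma_i(\sigma)$. Extending $\Gamma_i$ to paths, we will have, uniformly:
\begin{enumerate}
\item $[T_i]=\{\Gamma_i(\xi)\mid\xi\in[S_i]\}$;
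\item $(\Gamma_i(\xi)\oplus A)'\leq_T\xi\oplus A'$ for $\xi\in[S_i]$;
\item $A'\leq_TA\oplus\eta_0\oplus\eta_1$ for $\eta_0\in[T_0]$ and $\eta_1\in[T_1]$.
\end{enumerate}

\emph{Construction.} Fix $A$-computable approximations to the $S_i$ and an enumeration of $A'$ with at most one element per stage. Treat the $\Gamma_i(\sigma)$ as movable markers, initially undefined. Order them in type $\omega$ so that $\Gamma_i(\sigma)$ precedes $\Gamma_i(\sigma k)$. Cancelling $\Gamma_i(\sigma)$ makes all $\Gamma_i(\tau)$ with $\tau\sqsupseteq\sigma$ undefined. Say that a string $\eta$ \emph{halts on $n$} if $\Phi_n^{\eta\oplus A}(n)$ converges within $|\eta|$ steps. Stage $s$ has three steps.
\begin{itemize}
\item[(a)] Cancel each $\Gamma_i(\sigma)$ such that $\sigma$ is outside the current approximation to $S_i$.
\item[(b)] Suppose that $x$ enters $A'$ and some defined marker has length greater than $x$. If the first such marker is on side $i$, cancel all markers of length greater than $x$ on side $1-i$.
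\item[(c)] Among the first $s$ markers, act for the first $\Gamma_i(\sigma)$, if any, to which one of the following applies.
\begin{itemize}
\item It is undefined, $\sigma$ is in the current approximation to $S_i$, and either $\sigma=\Lambda$ or the marker of the parent of $\sigma$ is defined. Define it as the parent's marker followed by $s$, or as the one-term string $s$ if $\sigma=\Lambda$.
\item It is defined and does not halt on $|\sigma|$, but some defined $\Gamma_i(\tau)$ with $\tau\sqsupseteq\sigma$ does. Move it to that value and cancel all $\Gamma_i(\sigma k)$.
\end{itemize}
\end{itemize}
Let $T_i$ consist of $\Lambda$ and all values ever taken on side $i$. This is a tree. It is $A$-computable, because a string ending in $s$ enters it at stage $s$ or never.

\emph{Verification.} Suppose that the markers preceding $\Gamma_i(\sigma)$ have stopped changing. Wait until the approximation at $\sigma$ has settled and $A'$ has settled below the lengths of those markers. If $\sigma\notin S_i$, the marker stays undefined from then on. If $\sigma\in S_i$, it is never cancelled again, since in step (b) it would be the first marker longer than $x$. It then changes at most twice more and ends up defined. So the markers converge, and their limits are $A'$-computable.

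Call a string of $T_i$ \emph{alive} at a given moment if it is a prefix of a defined marker on side $i$. A non-empty string that stops being alive is never alive again and receives no new extensions. Hence each non-empty prefix of a path $\eta\in[T_i]$ stays alive from its creation on. In particular, $\eta$ extends the final $\Gamma_i(\Lambda)$.

Suppose that $\eta$ extends the final $\Gamma_i(\sigma)$. At a late stage, the next longer prefix of $\eta$ is a prefix of a unique defined $\Gamma_i(\sigma k)$. Cancelling that marker would kill this prefix, so $\sigma k\in S_i$. The long prefixes of $\eta$ also stay alive, so $\eta$ extends the final $\Gamma_i(\sigma k)$. This proves the non-trivial inclusion in (1).

By step (c), $n\in(\Gamma_i(\xi)\oplus A)'$ iff $\Gamma_i(\xi[n])$ halts on $n$. This proves (2).

If $x$ enters $A'$ at stage $s$, then after step (b) one side $i$ has no alive string longer than $x$. So $\eta_i[x+1]$ is created at a stage $\geq s$, that is, $\eta_i(x)\geq s$. Thus $\max(\eta_0(x),\eta_1(x))$ bounds the stage at which $x$ can enter $A'$. This proves (3).

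\emph{Iteration.} The construction produces $A$-computable trees from any index, whether or not that index computes trees from $A'$. By the recursion theorem there is one index that computes, from every oracle $A$, the pair of trees constructed from the pair that it computes from $A'$. Let $T_i^n$ be these trees for $A=\emptyset^{(n)}$, with the maps $\Gamma^n_i:T_i^{n+1}\to T_i^n$.

Since the maps increase length, the strings $\Gamma_i^n\cdots\Gamma_i^m(\Lambda)$, $m\geq n$, grow to a path $\gamma_i^n$ of $T_i^n$. By repeated use of (1), it is the only path. Moreover $\gamma_i^n=\Gamma_i^n(\gamma_i^{n+1})$, and the $\gamma^n_i$ are uniformly computable in $\emptyset^{(\omega)}$.

Put $\gamma_i=\gamma_i^0$. By (2), $\gamma_i^{(n)}\leq_T\gamma_i^n\oplus\emptyset^{(n)}$ uniformly in $n$, so $\gamma_i^{(\omega)}\leq_T\emptyset^{(\omega)}$. By (3), from $\emptyset^{(n)}$, $\gamma_0^n$ and $\gamma_1^n$ we uniformly compute $\emptyset^{(n+1)}$, then the maps $\Gamma_i^n$, and then $\gamma_0^{n+1}$ and $\gamma_1^{n+1}$. Hence $\emptyset^{(\omega)}\leq_T\gamma_0\oplus\gamma_1$. \qed

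\begin{thm}
There is a countable computable Polish space $X$ such that $\Sigma^0_1(X)$ is not Boolean and
\[
FO(\Sigma^0_1(X))\equiv_T\emptyset^{(\omega)}\leq_T\Inc(X).
\]
In particular, $FO(\Sigma^0_1(X))<_T\Inc(X)^{(\omega)}$.
\end{thm}

\proof Let $X=0Y_{\gamma_0}\cup1Y_{\gamma_1}$, with $\gamma_0,\gamma_1$ from Lemma~\ref{l:split}. This space is wide, so Theorem~\ref{t:arith} gives $\emptyset^{(\omega)}\leq_mFO(\Sigma^0_1(X))$.

We have $\Sigma^0_1(X)\cong\Sigma^0_1(Y_{\gamma_0})\times\Sigma^0_1(Y_{\gamma_1})$. The set $\Inc(Y_{\gamma_i})$ is arithmetical in $\gamma_i$, so the theory of each factor is computable in $\emptyset^{(\omega)}$. The theory of a product of two structures is computable from the theories of the factors \cite{fv}. Hence $FO(\Sigma^0_1(X))\leq_T\emptyset^{(\omega)}$.

The isolated points of $X$ form an effectively open set $U$, and $\sigma\sqsubseteq\gamma_i$ iff $X\cap i\sigma^+\cN\not\subseteq U$. So $\Inc(X)$ computes $\gamma_0\oplus\gamma_1$, and hence $\emptyset^{(\omega)}$. \qed

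\section{Conclusion}

For computable metric spaces the border between decidability and undecidability is now known, and no undecidable theory lies below first order arithmetic. For computable Polish spaces the undecidable theories lie between $\emptyset^{(\omega)}$ and $O^{(\omega)}$, and familiar spaces attain both ends.

We do not have a description of the degree for every computable Polish space. By Section~\ref{s:limits}, it is determined neither by the topology alone nor by the formula $\Inc(X)^{(\omega)}$. It would be interesting to know whether $\Pi^1_1$-completeness of $\Inc(X)$ already forces the degree $O^{(\omega)}$.

For domains, our method needs many incompatible elements. It does not cover all the strongly computable $\varphi$-spaces of \cite{ks}, for which only incomparable elements are assumed. We have also not decided whether the lattice of c.e.\ sets is interpretable without parameters in the lattices for the spaces of functionals, as was suggested there.

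\end{document}
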